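\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Disk}{\mathbb D}
\newcommand{\Un}{\mathbb U}
\newcommand{\bb}[1]{\mathscr{#1}}
\newcommand{\VR}{{\rm Vec}_{\mathfrak R}}
\newcommand{\VC}{{\rm Vec}_{\C}}
\newcommand{\triv}{\underline{\C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\expo}[1]{{\rm e}^{#1}}

\begin{document}

\title[A short classification of ``Real'' Bloch-bundles]
{A short proof of the classification\\ of ``Real'' Bloch-bundles}
\author{Claude}
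\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of type {\bf AI} topological quantum
systems due to De Nittis and Gomi. The main step is to show, by normalizing a single
phase, that ``Real'' line bundles over $X$ and over $X\times\Sph^\infty$ are the same.
Their cohomology classification then follows from the ordinary exponential sequence,
without equivariant or simplicial sheaf theory. Spheres and tori are treated together,
and no equivariant cohomology ring or equivariant homotopy set has to be computed.
In dimension $d=4$ the even invariant comes from cutting the base space into two conjugate cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

An isolated family of $m$ energy bands of a quantum system with parameter space $X$
defines a rank $m$ complex vector bundle over $X$, the \emph{Bloch-bundle}. For a system of
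class {\bf AI}, time reversal acts on $X$ by an involution $\tau$ and makes the
Bloch-bundle a \emph{``Real''} vector bundle \cite{atiyah-66}, or
\emph{$\mathfrak R$-bundle}. The topological phases are therefore labeled by the set
$\VR^m(X,\tau)$ of isomorphism classes of rank $m$ $\mathfrak R$-bundles. We write
$\VR^m(X,\tau)=0$ if this set contains only the trivial class.

\medskip

De Nittis and Gomi determined these sets in low dimension
\cite[Theorems 1.3, 1.6 and 1.7]{denittis-gomi-14}. The purpose of this work is to obtain
their results by a shorter route, which takes as input only classical non-equivariant
topology. The first result concerns a general base space.

\begin{theorem}[General base spaces]\label{theo:A}
Let $(X,\tau)$ be a finite $\Z_2$-CW-complex of dimension $d$ all of whose fixed cells
are points, and let $\sigma:=\lfloor d/2\rfloor$.
\begin{enumerate}
\item[(i)] If $d=1$, then $\VR^m(X,\tau)=0$ for all $m\geqslant1$.
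\item[(ii)] If $d\geqslant2$ and $m\geqslant\sigma$, the addition of a trivial summand is a surjection
$$\VR^\sigma(X,\tau)\;\longrightarrow\;\VR^m(X,\tau)\;,$$
and it is a bijection if $d$ is even or $d=3$. For every $d$, the map
$\VR^{\sigma+1}(X,\tau)\to\VR^m(X,\tau)$ is a bijection if $m\geqslant\sigma+1$.
\item[(iii)] If $1\leqslant d\leqslant3$, then for all $m\geqslant1$ the first ``Real'' Chern class is a bijection
$$\tilde c_1\;:\;\VR^m(X,\tau)\;\longrightarrow\;H^2_{\Z_2}\big(X,\Z(1)\big)\;.$$
\end{enumerate}
\end{theorem}

\noindent
Items (i) and (ii) are proved in Section \ref{ssec:stable}, and item (iii) in Section \ref{ssec:chern}.

\begin{remark}[The form of item (ii)]{\upshape
In \cite[Theorem 1.3]{denittis-gomi-14} item (ii) is written as
$\VR^m\simeq\VR^\sigma$ for all $m\geqslant 1$ and $d\geqslant2$; the argument given there
\cite[Theorem 4.25]{denittis-gomi-14} establishes the surjection. Read as a bijection, the
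formula fails if $m<\sigma$, and also if $d\geqslant5$ is odd and $m>\sigma$
(Appendix \ref{app:sharp}). Theorem \ref{theo:A} proves it for every other pair $(m,d)$.
}\hfill$\blacktriangleleft$
\end{remark}

The base spaces of free and of periodic electron systems are the following.

\begin{definition}[TR-spheres and TR-tori]\label{def:TR}
The \emph{TR-sphere} is $\Sph^d\subset\R^{d+1}$ with the involution
$\tau(k_0,k_1,\ldots,k_d)=(k_0,-k_1,\ldots,-k_d)$. The \emph{TR-torus} is
$\T^d=\R^d/(2\pi\Z)^d$ with the involution $\tau(\kappa)=-\kappa$.
\end{definition}

\begin{theorem}[Free and periodic systems]\label{theo:B}
Let $(X,\tau)$ be the TR-sphere or the TR-torus of dimension $d\geqslant 1$.
\begin{enumerate}
\item[(i)] $\VR^1(X,\tau)=0$, and $c_1(\bb E)=0$ for every $\mathfrak R$-bundle $\bb E$ over $X$.
\item[(ii)] If $d\leqslant3$, then $\VR^m(X,\tau)=0$ for all $m\geqslant1$.
\item[(iii)] If $d=4$ and $m\geqslant2$, the second Chern number is a bijection
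$C_2:\VR^m(X,\tau)\to2\Z$.
\end{enumerate}
\end{theorem}

\noindent
This combines Theorems 1.6 and 1.7 of \cite{denittis-gomi-14}. Items (i) and (ii) are
proved in Section \ref{ssec:TR}, and item (iii) in Section \ref{ssec:4d}.

\medskip

The shortest earlier proof of Theorem \ref{theo:A} known to us has two parts. The easier one is
the stable range. It is the classical induction over cells
\cite[Chapter 9]{husemoller-94}, adapted to $\mathfrak R$-bundles in
\cite{denittis-gomi-14} and supplied with its injectivity half by Bakuradze and Meyer
\cite{bakuradze-meyer-25}. We include that argument and claim no novelty for it.
The harder part is Kahn's classification of ``Real'' line bundles
\cite{kahn-87,krasnov-92}, which \cite{denittis-gomi-14} quotes with only an outline of the proof.
That proof classifies line bundles in an auxiliary theory, the cohomology of equivariant
sheaves or of sheaves on a simplicial space \cite[Appendix A]{gomi-13}, and then compares
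this theory with Borel cohomology. Our main simplification is to remove the auxiliary
theory, and the comparison with it, by one elementary observation on phases (Lemma \ref{lem:phase}).
Table \ref{tab:1} lists this and the further simplifications which concern Theorem \ref{theo:B}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.5cm}|p{5.2cm}|p{3.5cm}|}
\hline
Step & Earlier proof \cite{denittis-gomi-14,gomi-13} & Present proof\\
\hline\hline
Line bundles & Equivariant or simplicial sheaf cohomology; comparison with Borel cohomology
& Normalization of a phase; exponential sequence\\
\hline
Line bundles on $\Sph^d$ and $\T^d$ & Suspension and Gysin recursions for equivariant cohomology
& $\tau^*=(-1)^k$ on $H^k(X,\Z)$; Lemma \ref{lem:forget}\\
\hline
$\Sph^4$ & Equivariant clutching and double cosets; homotopy reduction; degree of an explicit map
& Collapse onto $\Sph^4\vee\Sph^4$\\
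\hline
$\T^4$ & Reduction to $\Sph^4$ by iterated Mayer--Vietoris sequences & The same argument\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The steps which are replaced.}\label{tab:1}
\end{table}

Several of the ideas have precedents. The comparison of equivariant bundles over $X$ and
over $X\times EG$ goes back to Hattori and Yoshida \cite{hattori-yoshida-76} and to Lashof, May
and Segal \cite{lashof-may-segal-83}; far more general forms are obtained by homotopy theory in
\cite{rezk-18,sati-schreiber-21}. What we add is a direct computation for the ``Real'' case.
Halving a phase to restore time-reversal symmetry is a familiar device in the
construction of Wannier functions \cite{nenciu-83,helffer-sjostrand-89}. Finally, the collapse
of a $3$-dimensional subcomplex of $\T^4$, and the fact that conjugate hemispheres
contribute equally to a degree, both occur in \cite[Section 5.5]{denittis-gomi-14}.
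Here they are merged into one step, which gives evenness, completeness and existence at once.

\section{Standard facts on complex vector bundles}\label{sect:complex}

We use the elementary theory of vector bundles and Chern classes as in
\cite{atiyah-67,husemoller-94,milnor-stasheff-74}, and in particular the following facts.
\begin{itemize}
\item[(F1)] One has $c_j(\overline{\bb E})=(-1)^jc_j(\bb E)$ and $c_1(\det\bb E)=c_1(\bb E)$.
\item[(F2)] On a paracompact and locally contractible space, the sheaf cohomology of a local
system is its singular cohomology, and fine sheaves have no higher cohomology
\cite{bredon-97}. The class $c_1$ of a line bundle is the image of its transition cocycle
under the connecting map of the exponential sequence.
\item[(F3)] For $m\geqslant2$ the second Chern number $C_2:\VC^m(\Sph^4)\to\Z$ is a bijection.
\end{itemize}
Here $\VC^m$ is the set of isomorphism classes of rank $m$ complex bundles, and
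$C_2(\bb E):=\langle c_2(\bb E),[X]\rangle$ for a closed oriented $4$-manifold $X$.
Fact (F3) says that $\pi_3(\Un(m))\simeq\Z$ is generated by the clutching map of the Hopf bundle.

\section{``Real'' vector bundles}\label{sect:real}

\subsection{``Real'' structures and ``Real'' sections}

An $\mathfrak R$-bundle over $(X,\tau)$ is a complex vector bundle $\bb E\to X$ with a continuous
family of anti-linear maps $\Theta_x:\bb E_x\to\bb E_{\tau x}$ such that
$\Theta_{\tau x}\Theta_x=1$. Morphisms are required to commute with $\Theta$.
The trivial $\mathfrak R$-bundle $\triv^m$ is $X\times\C^m$ with
$\Theta(x,{\rm v})=(\tau x,\overline{\rm v})$. A section $s$ is an
\emph{$\mathfrak R$-section} if $\Theta_xs(x)=s(\tau x)$ for all $x$. Under the tensor product,
$\VR^1(X,\tau)$ is a group. Since $\Theta$ identifies $\overline{\bb E}$ with $\tau^*\bb E$,
(F1) gives
\begin{equation}\label{eq:sign}
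\tau^*c_j(\bb E)\;=\;(-1)^j\,c_j(\bb E)\;.
\end{equation}

All our base spaces are paracompact, so by averaging we can always choose a Hermitian metric for
which $\Theta$ is anti-unitary. A nowhere vanishing $\mathfrak R$-section $s$ then splits
$\bb E$ as $s^\perp\oplus\triv$. Over a fixed point $x$, the vectors of $\bb E_x$ fixed by
$\Theta_x$ form a real subspace $\bb E_x^\Theta$ with complexification $\bb E_x$.

\subsection{The stable range}\label{ssec:stable}

A \emph{free cell} of dimension $n$ is a pair of disks $\Z_2\times\Disk^n$, exchanged by the
involution and attached by an equivariant map. The hypothesis of Theorem \ref{theo:A} means that
$X$ is built from the finite set $X^\tau$ of fixed points by attaching finitely many free cells
of dimension at most $d$.

\begin{lemma}[Extension over free cells]\label{lem:ext}
Let $Z$ be obtained from a compact invariant subspace $A$ by attaching finitely many free
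cells of dimension at most $2m+1$, and let $\bb V\to Z$ be an $\mathfrak R$-bundle of rank $m+1$.
Every nowhere vanishing $\mathfrak R$-section over $A$ extends to one over $Z$.
\end{lemma}

\begin{proof}
It suffices to treat one free cell. The pullback of $\bb V$ to one of its disks $\Disk^n$ is trivial,
and on the boundary the section is a map $\Sph^{n-1}\to\C^{m+1}\setminus\{0\}$. This map
extends over the disk because $n-1<2m+1$. On the other disk put $s(\tau x):=\Theta_xs(x)$.
\end{proof}

\begin{proposition}[Stable range \cite{denittis-gomi-14,bakuradze-meyer-25}]\label{prop:stable}
For $(X,\tau)$ as in Theorem \ref{theo:A}, the map
$$S_m\;:\;\VR^m(X,\tau)\;\longrightarrow\;\VR^{m+1}(X,\tau)\;,\qquad \bb E\mapsto\bb E\oplus\triv$$
is surjective if $d\leqslant2m+1$. It is injective if $m=1$, or if $m\geqslant2$ and $d\leqslant2m$.
\end{proposition}

\begin{proof}
Let $\bb V$ have rank $m+1$. If $d\leqslant 2m+1$, choose a nonzero vector in each
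$\bb V_x^\Theta$, $x\in X^\tau$, and extend by Lemma \ref{lem:ext}. The resulting section splits off
a copy of $\triv$. This proves surjectivity.

The determinant is a left inverse of $S_1$. Let now $m\geqslant2$, $d\leqslant2m$ and
$\bb V\simeq\bb E_0\oplus\triv\simeq\bb E_1\oplus\triv$. Then $\bb V$ has nowhere vanishing
$\mathfrak R$-sections $s_0,s_1$ with $s_i^\perp\simeq\bb V/\C s_i\simeq\bb E_i$. Over each fixed
point, join them by a path in $\bb V^\Theta_x\setminus\{0\}\simeq\R^{m+1}\setminus\{0\}$.
The cylinder $X\times[0,1]$ is obtained from $(X\times\{0,1\})\cup(X^\tau\times[0,1])$ by attaching free
cells of dimension at most $d+1$. Lemma \ref{lem:ext} thus gives a path $s_t$ of nowhere
vanishing $\mathfrak R$-sections. By compactness, $\langle s_t,s_{t'}\rangle$ has no zero when
$|t-t'|$ is small enough, and then the orthogonal projection $s_t^\perp\to s_{t'}^\perp$ is an
isomorphism of $\mathfrak R$-bundles. Hence $\bb E_0\simeq\bb E_1$.
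\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A} (i) and (ii)]
The map $S_m$ is surjective for $m\geqslant\sigma$. For $d=1$ one has $\sigma=0$, which gives (i).
Moreover $S_m$ is injective for $m\geqslant\sigma+1$, and also for $m=\sigma$ if $d\geqslant 2$ is even
or $d=3$. This gives (ii).
\end{proof}

\subsection{``Real'' bundles over a double}

For a finite CW-complex $K$ with a base vertex $\ast$, let $W(K):=K\vee K$, with the
involution which exchanges the two copies.

\begin{lemma}[Doubling]\label{lem:double}
Restriction to the first copy is a bijection $\VR^m(W(K))\to\VC^m(K)$.
\end{lemma}

\begin{proof}
Given $\bb F\to K$, put $\bb F$ on the first copy and $\overline{\bb F}$ on the second. Glue
them by an anti-linear involution of $\bb F_\ast$, seen as a linear map
$\bb F_\ast\to\overline{\bb F}_\ast$. The identity map of sets between $\bb F$ and
$\overline{\bb F}$ is then a ``Real'' structure. This proves surjectivity.

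Let $\bb E,\bb E'$ be $\mathfrak R$-bundles and let $\varphi:\bb E|_K\to\bb E'|_K$ be a complex
isomorphism. Every automorphism of $\bb E_\ast$ extends to an automorphism of $\bb E|_K$: use a
local trivialization, a path to the identity in ${\rm GL}_m(\C)$, and a cut-off function. So we
may assume that $\varphi$ maps $\bb E_\ast^\Theta$ onto $(\bb E'_\ast)^{\Theta'}$. Then $\varphi$ agrees over
$\ast$ with $\Theta'\varphi\,\Theta$, which extends it to the second copy.
\end{proof}

\section{Cohomology classification}\label{sect:cohom}

In Sections \ref{ssec:borel}--\ref{ssec:chern}, $X$ is any finite CW-complex with a continuous
involution $\tau$. No assumption is made on the fixed points.

\subsection{The Borel construction}\label{ssec:borel}

Let $Y:=X\times\Sph^\infty$, with the free involution $\hat\tau(x,v):=(\tau x,-v)$, and consider the projections
$$X\;\stackrel{p}{\longleftarrow}\;Y\;\stackrel{\pi}{\longrightarrow}\;B:=Y/\hat\tau\;.$$
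The map $p$ is equivariant, and it is an ordinary homotopy equivalence because $\Sph^\infty$ is
contractible. The map $\pi$ is a double covering. Let $\Z(1)$ be the local system on $B$ whose
sections over $U$ are the continuous functions $n:\pi^{-1}(U)\to\Z$ with $n\circ\hat\tau=-n$.
By definition, $H^k_{\Z_2}(X,\Z(1)):=H^k(B,\Z(1))$, and the map which forgets the involution is
$$\jmath:=\pi^*\;:\;H^2_{\Z_2}\big(X,\Z(1)\big)\;\longrightarrow\;H^2(Y,\Z)\;=\;H^2(X,\Z)\;.$$

\begin{lemma}\label{lem:forget}
If $X$ is connected and $H^1(X,\Z)$ contains no nonzero $\tau$-invariant class, then $\jmath$ is injective.
\end{lemma}

\begin{proof}
Summation over the two sheets gives an exact sequence $0\to\Z(1)\to\pi_*\Z\to\Z\to0$, and hence
the usual exact sequence of a double covering (cf. \cite[Proposition 2.3]{gomi-13})
$$H^1(B,\Z)\;\longrightarrow\;H^2\big(B,\Z(1)\big)\;\stackrel{\jmath}{\longrightarrow}\;H^2(Y,\Z)\;.$$
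An element of $H^1(B,\Z)={\rm Hom}(\pi_1(B),\Z)$ pulls back to an invariant class on $Y$, which is zero by hypothesis.
It thus vanishes on a subgroup of index $2$, and so it is zero.
\end{proof}

\subsection{The ``Real'' Picard group}\label{ssec:picard}

Since the involution of $Y$ is free, line bundles over $Y$ are classified as in the complex case.

\begin{lemma}\label{lem:free}
There is a group isomorphism $\delta:\VR^1(Y,\hat\tau)\to H^2(B,\Z(1))$, natural in $(X,\tau)$,
such that $\pi^*\circ\delta=c_1$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ and $\mathcal U$ be the sheaves on $B$ whose sections over $U$ are, respectively,
the continuous maps $h:\pi^{-1}(U)\to\R$ with $h\circ\hat\tau=-h$ and
$u:\pi^{-1}(U)\to\Un(1)$ with $u\circ\hat\tau=\bar u$. The sequence
$$0\;\longrightarrow\;\Z(1)\;\longrightarrow\;\mathcal C\;
\xrightarrow{\;\exp(2\pi\ii\,\cdot\,)\;}\;\mathcal U\;\longrightarrow\;1$$
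is exact, because restriction to one sheet identifies it locally with the ordinary exponential
sequence. The sheaf $\mathcal C$ is fine, being a module over the continuous functions on $B$.
So the connecting map $\delta:H^1(B,\mathcal U)\to H^2(B,\Z(1))$ is an isomorphism.

For small $U$, an $\mathfrak R$-line bundle has a unit $\mathfrak R$-section over $\pi^{-1}(U)$:
choose a unit section on one sheet and transport it by $\Theta$. Two such sections differ by a
section of $\mathcal U$. Transition functions therefore identify $\VR^1(Y,\hat\tau)$ with
$H^1(B,\mathcal U)$. The construction is natural, and pulling the cocycles back to $Y$ gives
$\pi^*\circ\delta=c_1$ by (F2).
\end{proof}

It remains to pass from $Y$ to $X$. Fix $v_0\in\Sph^\infty$, and call a continuous function
$f:Y\to\R$ \emph{balanced} if
$$f(x,v_0)\;+\;f(x,-v_0)\;=\;0\qquad\quad\text{for all }x\in X\;.$$
The balanced functions form a vector space which is stable under $f\mapsto f\circ\hat\tau$.
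This stability is the reason for normalizing at two antipodal points instead of one.

\begin{lemma}[Normalization of the phase]\label{lem:phase}
Let $\bb N\to X$ be a Hermitian line bundle. Every unit section $s$ of $p^*\bb N$ can be written
in exactly one way as
$$s(x,v)\;=\;\expo{\ii f(x,v)}\,s_0(x)$$
with $f$ balanced and $s_0$ a unit section of $\bb N$.
\end{lemma}

\begin{proof}
The ratio $s(x,v)/s(x,v_0)$ is a map $Y\to\Un(1)$ which equals $1$ on the deformation retract
$X\times\{v_0\}$. Hence it has the form $\expo{\ii h}$ with $h$ continuous. Put
$a(x):=\frac12\big(h(x,v_0)+h(x,-v_0)\big)$, $f:=h-a$ and $s_0(x):=\expo{\ii a(x)}s(x,v_0)$.
If $(f',s_0')$ is a second solution, then $\expo{\ii(f-f')}$ does not depend on $v$. Since
$\Sph^\infty$ is connected, neither does $f-f'$. Being balanced, this function is zero.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
The homomorphism $p^*:\VR^1(X,\tau)\to\VR^1(Y,\hat\tau)$ is an isomorphism.
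\end{proposition}

\begin{proof}
\emph{Injectivity.} Let $(\bb M,\theta)$ be an $\mathfrak R$-line bundle over $X$ whose pullback has a
unit $\mathfrak R$-section $s$. Write $s=\expo{\ii f}s_0$ as in Lemma \ref{lem:phase}.
The condition $\theta_xs(x,v)=s(\tau x,-v)$ reads
$$\expo{-\ii f(x,v)}\;\theta_xs_0(x)\;=\;\expo{\ii f(\tau x,-v)}\;s_0(\tau x)\;.$$
Both phases are balanced, so uniqueness (for $\bb N=\tau^*\bb M$) gives
$\theta_xs_0(x)=s_0(\tau x)$. Thus $s_0$ trivializes $(\bb M,\theta)$.

\emph{Surjectivity.} Let $(\bb L,\Theta)$ be an $\mathfrak R$-line bundle over $Y$. As $p$ is a homotopy
equivalence, we may assume that $\bb L=p^*\bb M$ for a Hermitian line bundle $\bb M\to X$.
Then $\Theta$ is a family of anti-unitary maps $\Theta_{x,v}:\bb M_x\to\bb M_{\tau x}$.
Apply Lemma \ref{lem:phase} to the line bundle whose fiber over $x$ consists of the anti-linear maps
$\bb M_x\to\bb M_{\tau x}$. This gives
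$$\Theta_{x,v}\;=\;\expo{\ii f(x,v)}\,\theta_x$$
with $f$ balanced and $\theta_x$ anti-unitary. By anti-linearity,
$$1\;=\;\Theta_{\tau x,-v}\,\Theta_{x,v}\;=\;\expo{\ii\,(f(\tau x,-v)-f(x,v))}\;\theta_{\tau x}\theta_x\;.$$
Uniqueness (for the trivial line bundle) now gives both $\theta_{\tau x}\theta_x=1$ and
$f\circ\hat\tau=f$. The first identity says that $(\bb M,\theta)$ is an $\mathfrak R$-bundle.
By the second, the function $g:=\expo{\ii f/2}$ satisfies
$$\Theta_{x,v}\circ g(x,v)\;=\;\expo{\ii f(x,v)/2}\,\theta_x\;=\;g(\tau x,-v)\,\theta_x\;.$$
So multiplication by $g$ is an isomorphism $p^*(\bb M,\theta)\to(\bb L,\Theta)$.
\end{proof}

\subsection{The first ``Real'' Chern class}\label{ssec:chern}

The class $\tilde c_1(\bb E)\in H^2_{\Z_2}(X,\Z(1))$ is by definition the pullback of a
universal class which lifts $c_1$ (see \cite{kahn-87} or \cite[Section 5.6]{denittis-gomi-14}).
Hence it is natural under equivariant maps and $\jmath\circ\tilde c_1=c_1$. We use nothing else about it.

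\begin{theorem}[Classification of line bundles \cite{kahn-87}]\label{theo:kahn}
For every $\mathfrak R$-bundle $\bb E$ over $X$ one has $\tilde c_1(\bb E)=\delta(p^*\det\bb E)$.
In particular, $\tilde c_1:\VR^1(X,\tau)\to H^2_{\Z_2}(X,\Z(1))$ is a group isomorphism.
\end{theorem}

\begin{proof}
Both sides of the formula are natural, and $\jmath$ sends both to $c_1(\bb E)$. By
Lemma \ref{lem:forget} they agree over any simply connected base. This applies to the tautological
bundle over the Grassmannian $G_m(\C^n)$, with the involutions given by complex conjugation.

Every $\bb E$ of rank $m$ is a pullback of such a bundle. Indeed, a section $s$ is a complex combination of the
$\mathfrak R$-sections $s+s'$ and $\ii(s-s')$, where $s':=\Theta\circ s\circ\tau$. By compactness,
finitely many $\mathfrak R$-sections span all the fibers, and they define a surjection
$\triv^n\to\bb E$ of $\mathfrak R$-bundles. The orthogonal complement of its kernel gives the required equivariant map
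$X\to G_m(\C^n)$. This proves the formula. The last claim follows from Lemma \ref{lem:free} and
Proposition \ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A} (iii)]
For $d\leqslant3$, Proposition \ref{prop:stable} writes any $\bb E$ of rank $m$ as
$\bb L\oplus\triv^{m-1}$, and necessarily $\bb L\simeq\det\bb E$. Thus
\begin{equation}\label{eq:det}
\bb E\;\simeq\;\det\bb E\;\oplus\;\triv^{m-1}\;,
\end{equation}
and $\det:\VR^m(X,\tau)\to\VR^1(X,\tau)$ is a bijection. Now apply Theorem \ref{theo:kahn}.
\end{proof}

\subsection{TR-spheres and TR-tori}\label{ssec:TR}

The spaces of Definition \ref{def:TR} satisfy the hypothesis of Theorem \ref{theo:A}. The cells of
$\Sph^d$ are its two fixed points and the hemispheres
$\{\pm k_j>0,\ k_{j+1}=\cdots=k_d=0\}$, $1\leqslant j\leqslant d$. The cells of $\T^d$ are the
products of the cells $\{0\}$, $\{\pi\}$, $(0,\pi)$, $(-\pi,0)$ of the circle.

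\begin{proof}[Proof of Theorem \ref{theo:B} (i) and (ii)]
In both cases $H^k(X,\Z)$ is torsion free and $\tau^*$ acts on it as $(-1)^k$. Indeed, $\tau$ has degree
$(-1)^d$ on $\Sph^d$, and the cohomology of $\T^d$ is the exterior algebra on $H^1$.
By \eqref{eq:sign}, every $\mathfrak R$-bundle has $c_1=\tau^*c_1=-c_1$, so $c_1=0$.
Since $\tau^*=-1$ on $H^1$, Lemma \ref{lem:forget} applies and gives $\tilde c_1=0$.
Now (i) follows from Theorem \ref{theo:kahn}, and (ii) follows from (i) and \eqref{eq:det}.
\end{proof}

\subsection{Dimension four}\label{ssec:4d}

Let $X=\Sph^4$ or $X=\T^4$, and consider the $3$-dimensional $\Z_2$-subcomplex
$$A:=\{k_4=0\}\subset\Sph^4\qquad\text{or}\qquad
A:=\{\kappa_4=0\}\cup\bigcup_{j=1}^4\{\kappa_j=\pi\}\subset\T^4\;.$$
The complement of $A$ consists of two open $4$-disks exchanged by $\tau$. For the torus they
are $(-\pi,\pi)^3\times(0,\pi)$ and its negative. Collapsing $A$ therefore gives an equivariant map
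$$q\;:\;X\;\longrightarrow\;X/A\;\simeq\;W(\Sph^4)\;.$$
Orient the first sphere $S_+$ of the wedge by the orientation of $X$. Since $\tau$ preserves the
orientation of $X$,
\begin{equation}\label{eq:fund}
q_*[X]\;=\;[S_+]\;+\;\tau_*[S_+]\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:B} (iii)]
Consider the maps
$$\VR^m\big(W(\Sph^4)\big)\;\stackrel{q^*}{\longrightarrow}\;\VR^m(X,\tau)\;
\stackrel{C_2}{\longrightarrow}\;\Z\;.$$
First, $q^*$ is surjective. For any $\mathfrak R$-bundle $\bb E$ over $X$, the determinant is
trivial by item (i). So \eqref{eq:det}, applied over $A$, gives $\bb E|_A\simeq\triv^m$.
Identify all the fibers over $A$ by this trivialization. Since the trivializing frame extends to a
neighborhood of $A$, the result is a complex vector bundle $\bb V\to X/A$
\cite[Lemma 1.4.7]{atiyah-67}. In this frame $\Theta$ is the complex conjugation over $A$, so it descends to
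$\bb V$, and $q^*\bb V\simeq\bb E$ as $\mathfrak R$-bundles.

Next, for any $\mathfrak R$-bundle $\bb V$ over $W(\Sph^4)$, equations \eqref{eq:fund} and \eqref{eq:sign} give
$$C_2(q^*\bb V)\;=\;\big\langle c_2(\bb V)+\tau^*c_2(\bb V),[S_+]\big\rangle\;=\;2\,C_2\big(\bb V|_{S_+}\big)\;.$$
By Lemma \ref{lem:double} and (F3), the composite $C_2\circ q^*$ is therefore a bijection onto $2\Z$.
Since $q^*$ is surjective, $C_2$ is also a bijection onto $2\Z$.
\end{proof}

\appendix

\section{Sharpness of the stable range}\label{app:sharp}

This appendix shows that Theorem \ref{theo:A} (ii) omits no true case of the formula
$\VR^m\simeq\VR^\sigma$. It is not used in the proofs above. We need the clutching bijection
$\VC^k(\Sph^n)\simeq\pi_{n-1}(\Un(k))$ and Bott's results \cite{bott-58,bott-59}
$$\pi_{2r}\big(\Un(r)\big)\simeq\Z/r!\,\Z\;,\qquad\quad\pi_{2r}\big(\Un(k)\big)=0\quad\text{for }k>r\;.$$

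\begin{proposition}
Let $d\geqslant2$ and $\sigma=\lfloor d/2\rfloor$. Assume that $1\leqslant m<\sigma$, or that
$d\geqslant5$ is odd and $m>\sigma$. Then there is a connected $(X,\tau)$ of dimension $d$ as in
Theorem \ref{theo:A} for which exactly one of the sets $\VR^m(X,\tau)$ and $\VR^\sigma(X,\tau)$ is a single point.
\end{proposition}

\begin{proof}
For $n\leqslant d$, the double $X:=W(\Sph^n\vee\Disk^d)$ has dimension $d$ and one fixed point.
Lemma \ref{lem:double} gives $\VR^k(X,\tau)\simeq\pi_{n-1}(\Un(k))$ for all $k$.
If $m=1<\sigma$, take $n=4$: the two sets are $0$ and $\Z$. If $2\leqslant m<\sigma$, take
$n=2m+1$: they are $\Z/m!\,\Z$ and $0$. If $d=2\sigma+1\geqslant5$ and $m>\sigma$, take $n=d$:
they are $0$ and $\Z/\sigma!\,\Z$.
\end{proof}

\begin{thebibliography}{LMS}

\bibitem[At1]{atiyah-66} M.~F. Atiyah, \emph{$K$-theory and reality},
Quart. J. Math. Oxford (2) {\bf 17} (1966), 367--386.

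\bibitem[At2]{atiyah-67} M.~F. Atiyah, \emph{$K$-theory}, Benjamin, New York, 1967.

\bibitem[BM]{bakuradze-meyer-25} M. Bakuradze and R. Meyer, \emph{Isomorphism and stable
isomorphism in ``real'' and ``quaternionic'' $K$-theory}, New York J. Math. {\bf 31} (2025),
690--700; arXiv:2501.15993.

\bibitem[Bo1]{bott-58} R. Bott, \emph{The space of loops on a Lie group},
Michigan Math. J. {\bf 5} (1958), 35--61.

\bibitem[Bo2]{bott-59} R. Bott, \emph{The stable homotopy of the classical groups},
Ann. of Math. {\bf 70} (1959), 313--337.

\bibitem[Br]{bredon-97} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, New York, 1997.

\bibitem[DG]{denittis-gomi-14} G. De Nittis and K. Gomi, \emph{Classification of ``Real''
Bloch-bundles: topological quantum systems of type AI}, J. Geom. Phys. {\bf 86} (2014),
303--338; arXiv:1402.1284.

\bibitem[Go]{gomi-13} K. Gomi, \emph{A variant of $K$-theory and topological T-duality for
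Real circle bundles}, arXiv:1310.8446.

\bibitem[HS]{helffer-sjostrand-89} B. Helffer and J. Sj\"ostrand, \emph{\'Equation de
Schr\"odinger avec champ magn\'etique et \'equation de Harper}, in: Schr\"odinger Operators,
Lecture Notes in Phys. {\bf 345}, Springer, 1989, 118--197.

\bibitem[Hu]{husemoller-94} D. Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, New York, 1994.

\bibitem[HY]{hattori-yoshida-76} A. Hattori and T. Yoshida, \emph{Lifting compact group actions
in fiber bundles}, Japan. J. Math. {\bf 2} (1976), 13--25.

\bibitem[Ka]{kahn-87} B. Kahn, \emph{Construction de classes de Chern \'equivariantes pour un
fibr\'e vectoriel R\'eel}, Comm. Algebra {\bf 15} (1987), 695--711.

\bibitem[Kr]{krasnov-92} V.~A. Krasnov, \emph{Characteristic classes of vector bundles on a
real algebraic variety}, Math. USSR-Izv. {\bf 39} (1992), 703--730.

\bibitem[LMS]{lashof-may-segal-83} R.~K. Lashof, J.~P. May and G.~B. Segal, \emph{Equivariant
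bundles with abelian structural group}, Contemp. Math. {\bf 19} (1983), 167--176.

\bibitem[MS]{milnor-stasheff-74} J. Milnor and J. Stasheff, \emph{Characteristic Classes},
Princeton University Press, 1974.

\bibitem[Ne]{nenciu-83} G. Nenciu, \emph{Existence of the exponentially localised Wannier
functions}, Comm. Math. Phys. {\bf 91} (1983), 81--85.

\bibitem[Re]{rezk-18} C. Rezk, \emph{Classifying spaces for 1-truncated compact Lie groups},
arXiv:1608.02999.

\bibitem[SS]{sati-schreiber-21} H. Sati and U. Schreiber, \emph{Equivariant principal
$\infty$-bundles}, arXiv:2112.13654.

\end{thebibliography}

\end{document}
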